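\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dv}{\operatorname{div}_v}
\newcommand{\eps}{\varepsilon}

\title{A short proof of well-posedness for a hypoelliptic\\ Mean Field Games system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the existence and uniqueness theorems of Mimikos-Stamatopoulos for a hypoelliptic Mean Field Games system with local coupling, for both Lipschitz and quadratic Hamiltonians. Boundedness and compactness come from the explicit Kolmogorov kernel. Renormalization comes from a mollifier that commutes with the equations, together with Fatou's lemma. No De Giorgi iteration, $L^p$ kinetic regularity or strong convergence of truncations is needed.
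\end{abstract}

\noindent\textbf{Keywords.} Mean Field Games, Kolmogorov operator, renormalized solutions.\\
\textbf{AMS subject classifications.} 35Q89, 35H10, 35Q84.

\section*{Introduction}

This paper concerns the Mean Field Games (MFG) system
\begin{equation}\label{MFG}
\begin{cases}
-\partial_tu-\Delta_vu+v\cdot D_xu+H(D_vu)=F(t,x,v,m)&\text{in }(0,T)\times\R^d\times\R^d,\\
\partial_tm-\Delta_vm-v\cdot D_xm-\dv(mH_p(D_vu))=0&\text{in }(0,T)\times\R^d\times\R^d,\\
u(T)=G(x,v,m(T)),\qquad m(0)=m_0,
\end{cases}
\end{equation}
with $H$ convex and $F,G$ increasing in $m$. It models a continuum of players who steer their acceleration and pay for the density at their own position and velocity. The first line is the Hamilton--Jacobi--Bellman (HJB) equation for the value of a player. The second is the Fokker--Planck (FP) equation for the population.

MFG theory goes back to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}. Porretta \cite{P15} developed the weak theory for local couplings of arbitrary growth and non-degenerate diffusion, and Mimikos-Stamatopoulos \cite{MS} carried it over to \eqref{MFG}. Other work on kinetic systems with local coupling treats different regimes. Camilli \cite{C} takes $H=|p|^2/2$, Griffin-Pickering and M\'esz\'aros \cite{GM} study first order systems, and Ambrose, Griffin-Pickering and M\'esz\'aros \cite{AGM} allow non-separable Hamiltonians under a smallness condition. We know of no proof of the theorems of \cite{MS} other than the original one.

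Here are the two results. The hypotheses are listed in Section \ref{sec:def}.

\begin{mainthm}\label{thm1}
Under {\rm[H1], [F1], [G1]} and {\rm[M1]}, system \eqref{MFG} has exactly one weak solution $(u,m)$. The function $w=u$ satisfies
\begin{equation}\label{est1}
\|\partial_tw-v\cdot D_xw\|_{L^2((0,t)\times\R^{2d})}+\|\Delta_vw\|_{L^2((0,t)\times\R^{2d})}\le\frac{C}{T-t}\qquad(0<t<T)
\end{equation}
and, if {\rm[R1]} holds,
\begin{equation}\label{est2}
\sup_t\|w(t)\|_2+\sup_t\|Dw(t)\|_2+\|D_v^2w\|_2+\|D_vD_xw\|_2\le C.
\end{equation}
When $H_p$ is Lipschitz, both assertions hold for $w=m$ too.
\end{mainthm}

\begin{mainthm}\label{thm2}
Under {\rm[H2], [F2], [G2], [M1]} and {\rm[Q]}, system \eqref{MFG} has exactly one renormalized solution. If $F,G$ depend on $m$ alone and $D^2m_0\in L^\infty$, then, in the sense of Section \ref{sec:reg2},
\begin{equation}\label{est3}
\int G'(m(T))|Dm(T)|^2+\iint\Big(F'(m)|Dm|^2+m\sum_{k=1}^{2d}D_vu_k\cdot H_{pp}(D_vu)D_vu_k\Big)\le C.
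\end{equation}
Without {\rm[Q]}, existence and \eqref{est3} remain true, provided the requirement $D_vu\in L^2$ in the definition of a solution is relaxed to $D_vu,H(D_vu)\in L^1$ and $D_v(u\wedge k)\in L^2$ for all $k$.
\end{mainthm}

The existence and uniqueness statement in Theorem \ref{thm1}, which \cite[\S2.3]{MS} calls the main theorem, is proved exactly as stated there. The other statements display three hypotheses that are used in \cite{MS} but do not appear in its introduction.
\begin{enumerate}
\item \emph{Lipschitz continuity of $H_p$.} Without it, \eqref{est1} is false for $m$; Section \ref{sec:ex} gives an example. The proof of \eqref{est2} for $m$ in \cite[\S2.4]{MS} uses it to bound increments of $H_p(D_vu)$ by those of $D_vu$.
\item \emph{Condition {\rm[Q]}: $H$ is quadratic from below as well, or else $F,G$ are bounded.} The bound on $\|D_vu\|_2$ in \cite[\S3.3]{MS} is derived either from boundedness of $F,G$ or from a bound on $\|H(D_vu)\|_1$. These are the two alternatives in [Q]. Outside [Q] we prove neither $D_vu\in L^2$ nor uniqueness.
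\item \emph{Boundedness of $D^2m_0$.} This is assumed in \cite[\S3.4]{MS}, where \eqref{est3} is proved. We have also deleted a misprinted second factor $m$ from \eqref{est3}.
\end{enumerate}

As in \cite{P15,MS}, we apply Schauder's theorem for Lipschitz $H$ and then approximate. The simplification lies in how these steps are carried out.
\begin{itemize}
\item The $v$-gradient of the Kolmogorov semigroup has norm $O(t^{-1/2})$ on every $L^q$, including $q=1$ and $q=\infty$. This bounds $m$ in the Lipschitz case, and it reduces compactness of $m$, $u$ and $D_vu$ to the Arzel\`a--Ascoli theorem. It replaces the De Giorgi iteration, the moment bounds and the fractional Sobolev bootstrap of \cite{MS}.
\item We pass to the limit in the FP equation only as a distribution, and renormalize afterwards. The defect measure analysis adapted in \cite{MS} from \cite{DL} is then unnecessary.
\item In the HJB equation we apply Fatou's lemma twice, to $u$ and to $1-e^{-\lambda u}$. This replaces the strong convergence of truncations modelled on \cite{P99}, and one approximation suffices instead of two.
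\item One duality formula gives both the convergence of the terminal data and uniqueness. For these two points \cite{MS} refers to the arguments of \cite{P15}; here they are proved in full.
\end{itemize}

Several ideas are borrowed. The monotonicity identity is due to Lasry and Lions. From \cite{P15} we take the energy estimate, the renormalization of FP solutions with $m|b|^2\in L^1$ by convolution, the use of monotonicity at time $T$, and the plan of proving uniqueness through crossed inequalities and positivity of $m$. The double use of Fatou's lemma comes from the elliptic theory of Boccardo, Murat and Puel \cite{BMP}; see also \cite{P00}. Our comparison of two value functions is a smooth version of an argument in \cite{CGPT}. The generators of the Galilean translations are used for MFG in \cite{GM,AGM}, and the difference quotient estimates follow \cite{MS}. None of these papers is invoked in the proofs.

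\subsection*{Organization of the paper}
Section \ref{sec:def} contains the hypotheses, the notions of solution and the linear formulas. Theorem \ref{thm1} is proved in Section \ref{sec:lip} and Theorem \ref{thm2} in Section \ref{sec:quad}. The appendix contains two linear lemmas and the example.

\subsection*{Notation and terminology}
We write $z=(x,v)$, $D=D_z$, $Q_t=(0,t)\times\R^{2d}$ and $Q=Q_T$. Unless limits are shown, $\int$ is over $\R^{2d}$ and $\iint$ is over $Q$. The arguments $t,z$ of $F,G$ are usually omitted. We set
\[
Y=\partial_t-v\cdot D_x,\qquad \cL=-Y-\Delta_v,\qquad \cL^*=Y-\Delta_v,
\]
\[
X=\{w\in C([0,T];L^2):D_vw\in L^2(Q)\},\qquad \|w\|_X=\sup_t\|w(t)\|_2+\|D_vw\|_2,
\]
\[
\cU=\{\phi\in C([0,T];L^1):D_v\phi\in L^2(Q),\ \cL\phi\in L^1(Q)\}.
\]
Equations and their initial or terminal conditions are meant in the sense of distributions. \emph{Equi-integrable} includes being bounded in $L^1$ and tight, so it is equivalent to relative weak compactness in $L^1$. Subsequences are not relabelled.

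\section{Assumptions and definitions}\label{sec:def}

\subsection{Lipschitz Hamiltonians and weak solutions}
\begin{itemize}
\item[{[H1]}] $H\in C^1(\R^d)$ is convex and $L_H$-Lipschitz, and $H\ge H(0)=0$.
\item[{[F1]}] $F(t,z,s)$, $s\ge0$, is continuous, nonnegative and strictly increasing in $s$. For each $M$ it is $c_M$-Lipschitz in $s\in[0,M]$, uniformly in $(t,z)$. Moreover $F(0)\in L^2(Q)$.
\item[{[G1]}] $G(z,s)$ has the same properties, with $G(0)\in L^2(\R^{2d})$.
\item[{[M1]}] $m_0$ is a bounded probability density with $Dm_0\in L^2$ and $\log m_0\in L^1_{\rm loc}$.
\item[{[R1]}] $F_s,G_s\ge c_0(M)>0$ for $s\in[0,M]$, and $|D_zF|+|D_zG|\le Cs$.
\end{itemize}

\begin{definition}
A \emph{weak solution} is a pair $(u,m)\in X\times X$ solving \eqref{MFG}, with $m\in L^\infty(Q)$ and $D_x^{1/3}m\in L^2(Q)$.
\end{definition}

\subsection{Quadratic Hamiltonians and renormalized solutions}
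\begin{itemize}
\item[{[H2]}] $H$ is convex and differentiable (hence $C^1$), and $0\le H(p)\le\Lambda|p|^2$.
\item[{[F2]}] [F1] holds and $F(0)\in L^1(Q)$.
\item[{[G2]}] [G1] holds and $G(0)\in L^1(\R^{2d})$.
\item[{[Q]}] Either $H(p)\ge c|p|^2-C$ for some $c,C>0$, or $F$ and $G$ are bounded.
\end{itemize}
Our [M1], [H2], [F2] and [G2] are implied by the conditions with the same names in \cite{MS}. The decay conditions on $m_0$ and the inequalities on $H_p$ imposed there will not be needed.

Consider the two equations separately:
\begin{alignat}{2}
\cL u+H(D_vu)&=f,&\qquad u(T)&=g,\label{HJB}\\
\cL^*m&=\dv(mb),&\qquad m(0)&=m_0.\label{FP}
\end{alignat}
Their renormalized forms are
\begin{alignat}{2}
\cL S(u)&=S'(u)\big(f-H(D_vu)\big)-S''(u)|D_vu|^2,&\qquad S(u)(T)&=S(g),\label{RHJB}\\
\cL^*S(m)&=\dv\big(S'(m)mb\big)-S''(m)D_vm\cdot(D_vm+mb),&\qquad S(m)(0)&=S(m_0).\label{RFP}
\end{alignat}

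\begin{definition}\label{def:ren}
Let $u,m\in C([0,T];L^1)$ be nonnegative, with $D_vu\in L^2(Q)$ and $D_v(m\wedge k)\in L^2_{\rm loc}$ for all $k$. Put $f=F(m)$, $g=G(m(T))$ and $b=H_p(D_vu)$. The pair is a \emph{renormalized solution} of \eqref{MFG} if $f$, $g$ and $m|b|^2$ are integrable, \eqref{RHJB} and \eqref{RFP} hold for all $S\in W^{2,\infty}$ with $S(0)=0$ and $S'$ compactly supported, and
\begin{equation}\label{tail}
\lim_{k\to\infty}\frac1k\iint_{\{k<w<2k\}}|D_vw|^2=0\qquad\text{for }w=u\text{ and }w=m.
\end{equation}
\end{definition}

\begin{remark}\label{rem:S}
This is the definition of \cite{MS}, with the last term of \eqref{RHJB} restored and with the support condition on $S'$ used in the proofs there. It is enough to check \eqref{RHJB} and \eqref{RFP} for $S\in C^2$. Indeed, one can mollify $S$, and a Sobolev gradient vanishes a.e.\ on the preimage of a null set.
\end{remark}

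Fix a smooth concave $S_1$ on $[0,\infty)$, equal to $s$ on $[0,1]$ and constant on $[2,\infty)$. The truncations $S_k(s)=kS_1(s/k)$ satisfy
\[
S_k(s)\uparrow s,\qquad 0\le S_k'\uparrow1,\qquad sS_k'(s)\le S_k(s),\qquad 0\le-S_k''\le Ck^{-1}\mathbf 1_{(k,2k)}.
\]

\subsection{The linear equations}

\paragraph{Duhamel formulas.}
Kolmogorov's fundamental solution \cite{K} is
\[
\Gamma_t(z,z')=t^{-2d}\gamma\Big(\frac{x'-x+tv}{t^{3/2}},\frac{v'-v}{t^{1/2}}\Big),\qquad
\gamma(x,v)=\Big(\frac{\sqrt3}{2\pi}\Big)^de^{-3|x|^2-3x\cdot v-|v|^2}.
\]
Let $P_t\varphi(z)=\int\Gamma_t(z,z')\varphi(z')\,dz'$, with adjoint $P_t^*$. In either variable, $\Gamma_t$ has integral $1$ and $|D_v\Gamma_t|$ has integral $Ct^{-1/2}$. So $P_t$ and $P_t^*$ are positive contractions on every $L^q$, and
\begin{equation}\label{kernel}
\|D_vP_t\|_{L^q\to L^q}+\|P_t^*\dv\|_{L^q\to L^q}\le Ct^{-1/2},\qquad1\le q\le\infty.
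\end{equation}
Define
\[
U[h,g](t)=P_{T-t}g+\int_t^TP_{s-t}h(s)\,ds,\qquad W[A](t)=\int_0^tP_{t-s}^*\dv A(s)\,ds.
\]
Then $U[h,g]$ solves $\cL u=h$, $u(T)=g$, and it lies in $C([0,T];L^1)$ when $h,g$ are integrable. Likewise $P_t^*w_0+W[A]$ solves $\cL^*w=\dv A$, $w(0)=w_0$. Solutions of these problems are unique in $L^1(Q)+L^2(Q)$. To see this, test a difference of two solutions against the solution of the adjoint problem with source in $C_c^\infty(Q)$, which is smooth and of Schwartz class in $z$. The reflection $(t,x,v)\mapsto(T-t,-x,v)$ exchanges $\cL$ and $\cL^*$, so linear statements about one apply to the other.

By \eqref{kernel} and Young's inequality in time, for $\kappa>0$ and $1\le q\le\infty$,
\begin{equation}\label{weight}
\|e^{\kappa t}D_vU[h,0]\|_q\le\frac C{\sqrt\kappa}\|e^{\kappa t}h\|_q,\qquad
\|e^{-\kappa t}W[A]\|_q\le\frac C{\sqrt\kappa}\|e^{-\kappa t}A\|_q.
\end{equation}

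\paragraph{Cutoffs.}
Let $\chi\in C_c^\infty(\R^{2d};[0,1])$ equal $1$ near $0$, and put $\chi_R(x,v)=\chi(x/R^2,v/R)$ for $R\ge1$. Then $|\cL\chi_R|+|D_v\chi_R|\le C/R$. Hence an equation $\cL^*w=h+\dv A$ with $w,h,A\in L^1(Q)$ may be integrated in $z$ to give $\frac d{dt}\int w=\int h$. In particular, let $0\le m\in L^1(Q)$ solve \eqref{FP} with $mb\in L^1(Q)$. Testing with $\chi_R$ gives, for a.e.\ $t$,
\begin{equation}\label{tight}
\int m(t)=1,\qquad\int(1-\chi_R)m(t)\le\int(1-\chi_R)m_0+\frac CR\big(T+\|mb\|_1\big).
\end{equation}

\paragraph{Mollification.}
For $a=(a_1,a_2)\in\R^{2d}$, the Galilean translation
\[
\tau_aw(t,x,v)=w(t,x+a_1-ta_2,v+a_2)
\]
commutes with $Y$ and $D_v$. So does the average $w_\eps=\int\tau_{\eps a}w\,\rho(a)\,da$, where $\rho\in C_c^\infty(\R^{2d})$ is a probability density. At each time this average is an ordinary mollification in $z$. If $\cL^*w=h+\dv A$ with $w,h,A$ locally integrable, then $w_\eps$ is smooth in $z$, absolutely continuous in $t$, and solves the same equation with $h_\eps,A_\eps$. The classical chain rule therefore applies to it. Letting $\eps\to0$ shows that, for $\phi\in\cU$ and $S\in C^2$ with $S(0)=0$ and $S',S''$ bounded,
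\begin{equation}\label{chain}
S(\phi)\in\cU,\qquad\cL S(\phi)=S'(\phi)\cL\phi-S''(\phi)|D_v\phi|^2.
\end{equation}

\section{Well-posedness for Lipschitz Hamiltonians}\label{sec:lip}

Throughout this section $H$ satisfies [H1]. We use the linear $L^2$ estimates of Lemma \ref{lem:L2} and the compactness statement of Lemma \ref{lem:comp}.

\subsection{The Hamilton--Jacobi--Bellman equation}

\begin{proposition}\label{prop:HJB}
For $f,g\in L^2$, problem \eqref{HJB} has a unique solution $u\in X$. Two such solutions satisfy
\begin{equation}\label{stabu}
\|u-\tilde u\|_X\le C\big(\|f-\tilde f\|_2+\|g-\tilde g\|_2\big).
\end{equation}
If also $f,g\in L^1$, then $u\in\cU$.
\end{proposition}

\begin{proof}
The problem is equivalent to $p=D_vU[f-H(p),g]$ for $p=D_vu$. The right side maps $L^2(Q)$ to itself by Lemma \ref{lem:L2}. By \eqref{weight} it is a contraction in the weighted norm when $\kappa$ is large. The fixed point is thus a Lipschitz function of $(f,g)$, and Lemma \ref{lem:L2} gives \eqref{stabu}. For integrable data, run the same contraction in $L^1\cap L^2$.
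\end{proof}

\subsection{The Fokker--Planck equation}

\begin{proposition}\label{prop:FP}
Let $b\in L^\infty(Q)$ and let $m_0$ be a bounded probability density. Then \eqref{FP} has a unique solution $m\in L^2(Q)$. It satisfies $m\in X$, $D_x^{1/3}m\in L^2$, $0\le m\le C\|m_0\|_\infty$ and \eqref{tight}. Two such solutions satisfy
\begin{equation}\label{stabm}
\|m-\tilde m\|_X\le C\big(\|m_0-\tilde m_0\|_2+\|m(b-\tilde b)\|_2\big).
\end{equation}
The constants depend only on $d$, $T$ and a bound for the drifts. Finally, if $\phi=U[h,g]$ with $h,g\in L^2$, then
\begin{equation}\label{dual}
\int\phi(0)m_0=\int g\,m(T)+\iint m\,(h+b\cdot D_v\phi).
\end{equation}
\end{proposition}

\begin{proof}
The problem is equivalent to $m=P_t^*m_0+W[mb]$. By \eqref{weight}, the right side is a contraction in the weighted $L^1$, $L^2$ and $L^\infty$ norms at once. This gives existence, uniqueness, integrability and the bound on $|m|$. Lemma \ref{lem:L2} gives the regularity. The same two estimates, applied to
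\[
m-\tilde m=P_t^*(m_0-\tilde m_0)+W[(m-\tilde m)\tilde b]+W[m(b-\tilde b)],
\]
give \eqref{stabm}.

Since $m\in X\cap L^\infty$, mollification shows that \eqref{RFP} holds for every $S\in C^2(\R)$. Take $S(s)=(s_-)^3$. Then
\[
-S''(m)D_vm\cdot(D_vm+mb)\le\tfrac14S''(m)m^2|b|^2=\tfrac32|b|^2S(m).
\]
Integration in $z$ and Gr\"onwall's lemma give $S(m)=0$. Hence $m\ge0$, and \eqref{tight} follows. For \eqref{dual}, insert the Duhamel formula for $m$ into $\int gm(T)+\iint hm$ and use Fubini's theorem.
\end{proof}

We record two consequences of \eqref{dual}. First, in Proposition \ref{prop:HJB},
\begin{equation}\label{upos}
f,g\ge0\quad\Longrightarrow\quad u\ge0.
\end{equation}
Indeed, $H(D_vu)=b\cdot D_vu$ for some $b$ with $|b|\le L_H$. Start \eqref{FP} with this drift at any time $t$, from any bounded probability density $\mu$. Then \eqref{dual} gives $\int u(t)\mu\ge0$.

Second, for $i=1,2$, let $u_i$ solve \eqref{HJB} with data $f_i,g_i\in L^2$. Put $p_i=D_vu_i$, and let $m_i$ solve the FP equation with drift $H_p(p_i)$. Apply \eqref{dual} to $\phi=u_1-u_2$ and each $m_i$, and subtract. With $E(p,q)=H(q)-H(p)-H_p(p)\cdot(q-p)\ge0$, we obtain the Lasry--Lions identity
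\begin{multline}\label{LL}
\int(u_1-u_2)(0)\,(m_1-m_2)(0)=\int(g_1-g_2)(m_1-m_2)(T)\\
+\iint\big[(f_1-f_2)(m_1-m_2)+m_1E(p_1,p_2)+m_2E(p_2,p_1)\big].
\end{multline}

\subsection{The fixed point argument}

\begin{proof}[Proof of existence and uniqueness in Theorem \ref{thm1}]
Consider the solutions of \eqref{FP} for all drifts with $|b|\le L_H$. They are uniformly bounded, and uniformly tight by \eqref{tight}. By Lemma \ref{lem:comp}, the functions $m-P_t^*m_0=W[mb]$ are relatively compact for locally uniform convergence on $\overline Q$. These solutions therefore form a relatively compact subset of $C([0,T];L^2)$. Its closed convex hull $\mathcal C$ is compact, and consists of functions with values in a fixed interval $[0,M]$.

Given $\mu\in\mathcal C$, solve \eqref{HJB} with $f=F(\mu)$ and $g=G(\mu(T))$, and then \eqref{FP} with $b=H_p(D_vu)$. This defines a map $\mu\mapsto m$ of $\mathcal C$ into itself. If $\mu_n\to\mu$, then $D_vu_n\to D_vu$ in $L^2$ by [F1], [G1] and \eqref{stabu}. Since $H_p$ is bounded and continuous, $\|m(b_n-b)\|_2\to0$. So $m_n\to m$ by \eqref{stabm}. Schauder's theorem gives a fixed point, which is a weak solution.

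For two weak solutions, the left side of \eqref{LL} vanishes and every term on the right is nonnegative. Strict monotonicity gives $m_1=m_2$, and then \eqref{stabu} gives $u_1=u_2$.
\end{proof}

\subsection{Further regularity in the Lipschitz case}\label{sec:reg1}

\begin{proof}[Proof of \eqref{est1}]
The function $(T-t)u$ vanishes at $T$, and $\cL((T-t)u)=(T-t)\cL u+u\in L^2$. By Lemma \ref{lem:L2}, $(T-t)D_v^2u\in L^2$. Since $Yu=-\Delta_vu-\cL u$, this proves \eqref{est1} for $u$. If $H_p$ is Lipschitz, then
\[
|\cL^*m|\le C\big(|D_vm|+|D_v^2u|\big).
\]
Lemma \ref{lem:L2}, with source $\mathbf 1_{Q_t}\cL^*m$ and datum $m_0\in H^1$, now gives \eqref{est1} for $m$.
\end{proof}

\begin{proof}[Proof of \eqref{est2}]
Write $\delta w=\tau_aw-w$, $f=F(m)$, $g=G(m(T))$ and $N^2=\|\delta m\|_2^2+\|\delta m(T)\|_2^2$. The pair $(\tau_au,\tau_am)$ solves the two equations with translated data. Since $m$ is bounded, [F1] and [R1] give
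\[
|\delta f|\le C\big(|\delta m|+|a|\tau_am\big),\qquad\delta f\,\delta m\ge c_0|\delta m|^2-C|a|\,\tau_am\,|\delta m|,
\]
and likewise for $g$. Hence $\|\delta u\|_X\le C(N+|a|)$ by \eqref{stabu}, and \eqref{LL} yields
\[
c_0N^2\le C|a|N+\|\delta u(0)\|_2\|\delta m_0\|_2\le C|a|(N+|a|).
\]
Thus $N+\|\delta u\|_X\le C|a|$. If $H_p$ is Lipschitz, \eqref{stabm} also gives $\|\delta m\|_X\le C|a|$. Letting $a\to0$ along the axes bounds the derivatives $\partial_{x_i}$ and $\partial_{v_i}-t\partial_{x_i}$ in the norm of $X$. This is \eqref{est2}.
\end{proof}

\section{Quadratic Hamiltonians}\label{sec:quad}

We now assume [H2], [F2], [G2] and [M1]. Condition [Q] is used only where it is named. The Legendre transform of $H$ satisfies
\begin{equation}\label{leg}
H^*(b)\ge\frac{|b|^2}{4\Lambda},\qquad H^*(H_p(p))=H_p(p)\cdot p-H(p).
\end{equation}
In particular, $H_p(p)\cdot p\ge0$ and $|H_p(p)|\le4\Lambda|p|$. We approximate $H$ by
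\[
H^n(p)=\min_q\{H(q)+n|p-q|\}.
\]
This function is convex and $n$-Lipschitz, $0\le H^n\le H$, and $H^n=H$ on $\{|H_p|\le n\}$. If $q$ is a minimizer, then $H^n(p+\xi)-H^n(p)\le H(q+\xi)-H(q)$, so the only subgradient of $H^n$ at $p$ is $H_p(q)$. Thus $H^n$ satisfies both [H1] and [H2], with the same $\Lambda$.

Put $\Theta_\delta(s)=(1-e^{-\delta s})/\delta$ and $\lambda=\Lambda+1$. If $0\le u\in\cU$ solves \eqref{HJB} with $f\ge0$, then \eqref{chain} gives
\begin{equation}\label{exp}
\cL\Theta_\lambda(u)=e^{-\lambda u}\big(f-H(D_vu)+\lambda|D_vu|^2\big)\ge e^{-\lambda u}|D_vu|^2.
\end{equation}
The same holds with $H^n$ in place of $H$.

\subsection{The Fokker--Planck equation with finite energy}

\begin{definition}
A \emph{flow} is a solution $(m,b)$ of \eqref{FP} with $0\le m\in L^1(Q)$ and $m|b|^2\in L^1(Q)$.
\end{definition}

Suppose that $m|b|^2\in L^1$ and that $m$ satisfies \eqref{tail}. Then $r_k=S_k''(m)D_vm\cdot(D_vm+mb)$ obeys
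\begin{equation}\label{rk}
\|r_k\|_1\le C\iint_{\{k<m<2k\}}\Big(\frac{|D_vm|^2}k+m|b|^2\Big)\longrightarrow0.
\end{equation}
Taking $S=S_k$ in Definition \ref{def:ren} and letting $k\to\infty$, we see that every renormalized solution consists of a flow and a solution $u\in\cU$ of \eqref{HJB}. Conversely, flows are renormalized.

\begin{proposition}\label{prop:flow}
If $(m,b)$ is a flow, then $m\in C([0,T];L^1)$, $m$ satisfies \eqref{tail}, and \eqref{RFP} holds for all $S\in C^2([0,\infty))$ with $S'$ and $(1+s)S''$ bounded. Moreover, with $\Sigma(s)=(1+s)\log(1+s)-s$,
\begin{equation}\label{entropy}
2\int\Sigma(m(t))+\iint_{Q_t}\frac{|D_vm|^2}{1+m}\le\|m_0\|_\infty+\iint m|b|^2\qquad(0\le t\le T).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{tight}, $m_\eps$ and its $z$-derivatives are bounded in $L^1\cap L^\infty(\R^{2d})$, uniformly in $t$, for each $\eps$. The chain rule gives
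\begin{equation}\label{moll}
\cL^*S(m_\eps)=\dv\big(S'(m_\eps)(mb)_\eps\big)-S''(m_\eps)D_vm_\eps\cdot\big(D_vm_\eps+(mb)_\eps\big).
\end{equation}
By Cauchy--Schwarz, $|(mb)_\eps|^2\le m_\eps\,(m|b|^2)_\eps$. Take $S=\Sigma$, so that $S''=1/(1+s)$ and $0\le S\le s^2/2$, and integrate. Young's inequality gives \eqref{entropy} with $m_\eps$ on the left. Fatou's lemma and weak lower semicontinuity of $\|D_v\sqrt{1+m_\eps}\|_2$ then give \eqref{entropy} for a.e.\ $t$. In particular $I=|D_vm|^2/(1+m)$ is integrable, which implies \eqref{tail}.

By Cauchy--Schwarz again, $|D_vm_\eps|^2\le(1+m_\eps)I_\eps$. For $S$ as in the statement, the last term of \eqref{moll} is therefore dominated by $C(I+m|b|^2)_\eps$, which converges in $L^1$. We may let $\eps\to0$, and \eqref{RFP} follows.

Finally, $\cL^*S_k(m)=\dv A-r_k$ with $A=S_k'(m)mb\in L^2$ and $r_k\in L^1$. By linear uniqueness and Lemma \ref{lem:L2}, $S_k(m)\in C([0,T];L^2)+C([0,T];L^1)$. Hence $\chi_RS_k(m)\in C([0,T];L^1)$. By \eqref{tight} and \eqref{entropy}, these functions converge to $m$ in $L^\infty(0,T;L^1)$ as $k,R\to\infty$. So $m$ is continuous, and both bounds hold for every $t$.
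\end{proof}

\begin{lemma}\label{lem:pos}
If $(m,b)$ is a flow and $b\in L^2_{\rm loc}(\overline Q)$, then $m(t)>0$ a.e., for every $t$.
\end{lemma}

\begin{proof}
For $0<\eta<1$ put $q=D_vm/(\eta+m)$ and $\theta=m/(\eta+m)\in[0,1]$. By \eqref{RFP},
\[
Y\log(\eta+m)=\dv(q+\theta b)+q\cdot(q+\theta b).
\]
Test with $\zeta^2$, where $\zeta=\chi_R(x+tv,v)$ satisfies $Y\zeta=0$. Young's inequality gives
\[
\int\zeta(t)^2\log(\eta+m(t))\ge\int\chi_R^2\log m_0-C\iint\big(|D_v\zeta|^2+\zeta^2|b|^2\big).
\]
The right side is finite and independent of $\eta$, and $\log(\eta+m)\le m$. Letting $\eta\to0$ shows that $m(t)>0$ a.e.\ where $\zeta(t)\ne0$. As $R$ is arbitrary, the claim follows.
\end{proof}

The next formula takes the place of \eqref{dual}.

\begin{lemma}\label{lem:pair}
If $(m,b)$ is a flow and $\psi\in\cU$ is bounded, then for every $t$,
\begin{equation}\label{pair}
\int\psi(t)m(t)-\int\psi(T)m(T)=\lim_{k\to\infty}\int_t^T\!\!\int\big[S_k(m)\cL\psi+mS_k'(m)\,b\cdot D_v\psi\big].
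\end{equation}
\end{lemma}

\begin{proof}
Test \eqref{RFP} for $S_k$ with $\chi_R\psi_\eps$ on $(t,T)$. Let $R\to\infty$ and then $\eps\to0$. Both limits are justified because $S_k(m)\in L^1\cap L^\infty$, $mS_k'(m)b\in L^1\cap L^2$ and $r_k\in L^1$. The integral on the right of \eqref{pair} is thus equal to
\[
\int\psi(t)S_k(m(t))-\int\psi(T)S_k(m(T))-\int_t^T\!\!\int\psi\,r_k.
\]
Now use \eqref{rk}.
\end{proof}

\subsection{The Hamilton--Jacobi--Bellman equation with integrable data}

\begin{proposition}\label{prop:stab}
Let $0\le u^n\in\cU$ solve $\cL u^n+H^n(D_vu^n)=f^n\ge0$, $u^n(T)=g^n$. Suppose that $f^n\to f$ and $g^n\to g$ in $L^1$, and that $u^n\to u$ and $D_vu^n\to p=D_vu$ a.e. Then $H(p)$ and $e^{-\lambda u}|p|^2$ are integrable, $u=U[f-H(p),g]$, and $u$ satisfies \eqref{RHJB} and \eqref{tail}.
\end{proposition}

\begin{proof}
We may assume that $f^n$, $g^n$ and $U[f^n,g^n]$ converge a.e. Integrating the equation gives
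\begin{equation}\label{mass}
\|u^n(0)\|_1+\|H^n(D_vu^n)\|_1=\|f^n\|_1+\|g^n\|_1.
\end{equation}
So $h=f-H(p)$ is integrable, by Fatou's lemma. The same lemma, applied in the Duhamel formula, gives
\begin{equation}\label{sub}
u\le U[h,g].
\end{equation}

For the opposite inequality put $w^n=\Theta_\lambda(u^n)$, $w=\Theta_\lambda(u)$ and $w(T)=\Theta_\lambda(g)$. By \eqref{exp}, the functions $\sigma^n=\cL w^n$ satisfy $\sigma^n\ge e^{-\lambda u^n}|D_vu^n|^2\ge|D_vw^n|^2$. Also $\iint\sigma^n\le\int w^n(0)\le C$, and
\[
\sigma^n\to\sigma:=\Theta_\lambda'(u)h-\Theta_\lambda''(u)|p|^2\quad\text{a.e.}
\]
Hence $\sigma$ and $e^{-\lambda u}|p|^2$ are integrable, and $D_vw=\Theta_\lambda'(u)p\in L^2$.

For $S\in C^2([0,\infty))$ with $S(0)=0$ and $S'$ compactly supported, define
\[
\cD(S)=S(u)-U\big[S'(u)h-S''(u)|p|^2,\,S(g)\big]\in L^1(Q).
\]
We claim that $\cD(S)\ge0$ whenever $S'\ge0$. Write $S=\Psi\circ\Theta_\lambda$. Then $\Psi\in C^2([0,1/\lambda])$, since it is constant near $1/\lambda$, and $\Psi'\ge0$. By \eqref{chain},
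\[
\Psi(w^n_\eps)=U\big[\Psi'(w^n_\eps)\sigma^n_\eps-\Psi''(w^n_\eps)|D_vw^n_\eps|^2,\ \Psi(w^n_\eps(T))\big].
\]
Fix $\eps$ and let $n\to\infty$. The functions $w^n_\eps$, $D_vw^n_\eps$ and $w^n_\eps(T)$ converge boundedly a.e., while $\sigma^n_\eps\ge0$ and $\liminf_n\sigma^n_\eps\ge\sigma_\eps$. At each point, $U$ is integration against an integrable nonnegative kernel. Fatou's lemma and bounded convergence therefore give
\[
\Psi(w_\eps)\ge U\big[\Psi'(w_\eps)\sigma_\eps-\Psi''(w_\eps)|D_vw_\eps|^2,\ \Psi(w_\eps(T))\big].
\]
As $\eps\to0$ every term converges in $L^1$. Since $\Psi'(w)\sigma-\Psi''(w)|D_vw|^2=S'(u)h-S''(u)|p|^2$, the claim follows.

The claim and the concavity of $S_k$ give
\[
0\le\cD(S_k)\le S_k(u)-U[S_k'(u)h,S_k(g)].
\]
The right side tends in $L^1$ to $u-U[h,g]$, which is nonpositive by \eqref{sub}. So $u=U[h,g]$ and $\cD(S_k)\to0$. For general $S$, the functions $\|S'\|_\infty S_k\pm S$ are nondecreasing when $k$ is large. As $\cD$ is linear, $|\cD(S)|\le\|S'\|_\infty\cD(S_k)\to0$. With Remark \ref{rem:S}, this proves \eqref{RHJB}.

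Finally, integrate \eqref{RHJB} with $S'(s)=\min\{1,(2-s/k)_+\}$:
\[
\frac1k\iint_{\{k<u<2k\}}|p|^2=\int S(u(0))-\int S(g)-\iint S'(u)h.
\]
As $k\to\infty$, the right side tends to $\int u(0)-\int g-\iint h=0$.
\end{proof}

For $f,g\ge0$, define the cost of a flow from time $t$ on by
\[
J_t(m,b;f,g)=\int g\,m(T)+\int_t^T\!\!\int m\big(f+H^*(b)\big)\in[0,\infty].
\]

\begin{proposition}\label{prop:ver}
Let $(m,b)$ be a flow, $0\le u\in\cU$, $g=u(T)$, $0\le f\in L^1(Q)$ and $t\in[0,T]$.
\begin{itemize}
\item[\rm(i)] If $\cL u+H(D_vu)=f$ and $b=H_p(D_vu)$, then $J_t(m,b;f,g)\le\int u(t)m(t)$, and
\begin{equation}\label{trunc}
\int S_j(g)\,m(T)\le\int S_j(u(t))\,m(t)\qquad\text{for all }j.
\end{equation}
\item[\rm(ii)] If $\cL u+H(D_vu)\le f$, and either $H(p)\ge c|p|^2-C$ or $u$ is bounded, then $\int u(t)m(t)\le J_t(m,b;f,g)$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $p=D_vu$.

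(i) Take $\psi=\Theta_\lambda(u)$ and $t=0$ in \eqref{pair}. Since $b\cdot p\ge0$, inequality \eqref{exp} gives $\iint me^{-\lambda u}|p|^2\le1/\lambda$. So $mS_j'(u)H(p)$ is integrable. Next take $\psi=S_j(u)$. As $S_j''\le0$, the integrand in \eqref{pair} is at least
\[
S_j'(u)\big[S_k(m)f+mS_k'(m)\,b\cdot p-S_k(m)H(p)\big].
\]
Use monotone convergence on the first two terms and dominated convergence on the third. By \eqref{leg},
\[
\int S_j(g)\,m(T)+\int_t^T\!\!\int S_j'(u)\,m\big(f+H^*(b)\big)\le\int S_j(u(t))\,m(t).
\]
This contains \eqref{trunc}, and letting $j\to\infty$ gives the bound on $J_t$.

(ii) Put $\ell_\delta(b)=\sup_q\{(b\cdot q)_+-H(q)+\delta|q|^2\}\ge0$, so that $\ell_0=H^*$. For $\psi=\Theta_\delta(u)$, the integrand in \eqref{pair} is at most
\[
e^{-\delta u}S_k(m)\big[f-H(p)+\delta|p|^2+(b\cdot p)_+\big]\le m\big(f+\ell_\delta(b)\big).
\]
Therefore
\[
\int\Theta_\delta(u(t))\,m(t)\le\int g\,m(T)+\int_t^T\!\!\int m\big(f+\ell_\delta(b)\big).
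\]
If $u$ is bounded, we may take $\delta=0$ and $\psi=u$ from the start. Otherwise, for $\delta\le c/2$ we have $\ell_\delta(b)\le C(1+|b|^2)$, and the supremum is attained in a ball independent of $\delta$. Hence $\ell_\delta(b)\downarrow H^*(b)$ as $\delta\downarrow0$. Since $m(1+|b|^2)$ is integrable, we can pass to the limit.
\end{proof}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of existence in Theorem \ref{thm2}]
Let $(u^n,m^n)$ be the weak solution with Hamiltonian $H^n$, and put
\[
p^n=D_vu^n,\qquad b^n=H^n_p(p^n),\qquad\mu^n=m^n(T),\qquad f^n=F(m^n),\qquad g^n=G(\mu^n).
\]
Since $m^n$ is bounded, $f^n,g^n\in L^1\cap L^2$. So $0\le u^n\in\cU$, by Proposition \ref{prop:HJB} and \eqref{upos}.

\emph{Step 1: bounds.} By \eqref{dual}, \eqref{leg} and the identity \eqref{mass},
\[
\int g^n\mu^n+\iint m^n\Big(f^n+\frac{|b^n|^2}{4\Lambda}\Big)\le\int u^n(0)m_0\le\|m_0\|_\infty\big(\|f^n\|_1+\|g^n\|_1\big).
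\]
For every $M>0$,
\begin{equation}\label{split}
f^n\le F(0)+c_Mm^n+\frac{m^nf^n}M,\qquad g^n\le G(0)+c_M\mu^n+\frac{\mu^ng^n}M.
\end{equation}
With $M=2\|m_0\|_\infty$ the last terms can be absorbed. Using \eqref{mass} once more,
\begin{equation}\label{apriori}
\int(1+\mu^n)g^n+\iint\big[(1+m^n)f^n+m^n|b^n|^2+H^n(p^n)\big]\le C_0,
\end{equation}
where $C_0$ does not depend on $n$.

\emph{Step 2: compactness.} We have $u^n=U[f^n-H^n(p^n),g^n]$ and $m^n=P_t^*m_0+W[m^nb^n]$, with arguments bounded in $L^1$. By Lemma \ref{lem:comp}, along a subsequence,
\[
u^n\to u,\qquad p^n\to p=D_vu,\qquad m^n\to m\qquad\text{a.e.\ and in }L^1_{\rm loc}(\overline Q).
\]
By \eqref{tight}, $m^n\to m$ in $L^1(Q)$. On any given ball $H^n=H$ for large $n$, so $b^n\to b=H_p(p)$ a.e., and $m|b|^2\in L^1$ by Fatou's lemma. For measurable $B\subset Q$ we have $\iint_Bm^n|b^n|\le(C_0\iint_Bm^n)^{1/2}$. Hence $m^nb^n\to mb$ in $L^1$ by Vitali's theorem. Thus $(m,b)$ is a flow, and Proposition \ref{prop:flow} applies to it.

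The FP equations show that $\mu^n\to\mu:=m(T)$ as distributions. By \eqref{tight} and \eqref{entropy}, the $\mu^n$ are equi-integrable, so $\mu^n\rightharpoonup\mu$ in $L^1$. By \eqref{apriori} and \eqref{split} with $M$ large, $f^n$ and $g^n$ are equi-integrable too. Hence $f^n\to f:=F(m)$ in $L^1$ and, along a subsequence, $g^n\rightharpoonup g$ in $L^1$ for some $g$.

\emph{Step 3: the terminal condition.} Since $u^n\le U[f^n,g^n]$, we have $u\le\bar u:=U[f,g]$. For a.e.\ $t$, $u^n(t)\to u(t)$ a.e., and $m^n(t)\to m(t)$ in $L^1$ by Scheff\'e's lemma. So \eqref{trunc}, applied with $H^n$, gives for a.e.\ $t$
\[
\limsup_n\int S_k(g^n)\mu^n\le\int S_k(\bar u(t))\,m(t).
\]
Both $\bar u$ and $m$ belong to $C([0,T];L^1)$. Letting $t\to T$ and recalling \eqref{apriori}, we find
\[
\limsup_n\int S_k(g^n)\mu^n\le K:=\min\Big\{C_0,\int g\mu\Big\}.
\]
Consider
\[
M_{n,k}=\big(S_k(G(\mu^n))-S_k(G(\mu))\big)(\mu^n-\mu).
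\]
This function is nonnegative, and it increases with $k$ because $S_k'$ does. By weak convergence, $\int S_k(G(\mu))(\mu^n-\mu)\to0$. Moreover, for every $j$,
\[
\int S_k(g^n)\mu\ge\int g^n(\mu\wedge j)-j\omega_k,\qquad\omega_k:=\sup_n\|g^n-S_k(g^n)\|_1,
\]
and $\omega_k\to0$ by equi-integrability. It follows that
\[
\limsup_n\int M_{n,k}\le K-\int g(\mu\wedge j)+j\omega_k.
\]
Let $k\to\infty$ and then $j\to\infty$. The left side increases with $k$, and the limit of the right side is nonpositive. So $M_{n,k}\to0$ in $L^1$ for every $k$, and a.e.\ along a diagonal subsequence. For $k>G(z,\mu(z))$, the nondecreasing function $S_k(G(z,\cdot))$ is strictly increasing near $\mu(z)$. Hence $\mu^n\to\mu$ a.e. By Vitali's theorem, $g^n\to G(\mu)=g$ in $L^1$.

\emph{Step 4: conclusion.} Proposition \ref{prop:stab} now applies. It gives \eqref{RHJB}, \eqref{tail}, $H(p)\in L^1$ and $D_v(u\wedge k)\in L^2$. The formula $u=U[f-H(p),g]$ and \eqref{kernel} give $u\in C([0,T];L^1)$ and $p\in L^1$. It remains to show that $p\in L^2$ under [Q]. In the first alternative, $|p|^2\le C(H(p)+|p|)$. In the second, $u\le\bar u$ is bounded, and $e^{-\lambda u}|p|^2\in L^1$.
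\end{proof}

\begin{proof}[Proof of uniqueness in Theorem \ref{thm2}]
Let $(u_i,m_i)$, $i=1,2$, be renormalized solutions, with corresponding $b_i,f_i,g_i$. As noted after \eqref{rk}, $(m_i,b_i)$ is a flow and $u_i\in\cU$ solves \eqref{HJB}. If $F,G$ are bounded, so is $u_i\le U[f_i,g_i]$. Under [Q], both parts of Proposition \ref{prop:ver} therefore apply. For $i,j\in\{1,2\}$,
\[
J_0(m_i,b_i;f_i,g_i)\le\int u_i(0)m_0\le J_0(m_j,b_j;f_i,g_i).
\]
The middle term is finite. By monotonicity, $f_1m_2+f_2m_1\le f_1m_1+f_2m_2$, and likewise at time $T$. So all four costs are finite. Adding the inequalities for $(i,j)=(1,2)$ and $(2,1)$ gives
\[
\iint(f_1-f_2)(m_1-m_2)+\int(g_1-g_2)(m_1-m_2)(T)\le0.
\]
Hence $m_1=m_2=:m$, and $u_1,u_2$ solve \eqref{HJB} with the same data $f,g$.

Let $\beta(s)=\sqrt{1+s^2}-1$, and put
\[
\phi=\tfrac12\big(u_1+u_2+\beta(u_1-u_2)\big),\qquad\theta=\tfrac12\big(1+\beta'(u_1-u_2)\big)\in[0,1].
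\]
Then $0\le\phi\in\cU$, $\phi(T)=g$ and $D_v\phi=\theta D_vu_1+(1-\theta)D_vu_2$. Also $\phi$ is bounded if the $u_i$ are. By \eqref{chain} and the convexity of $\beta$ and $H$,
\[
\cL\phi\le f-\theta H(D_vu_1)-(1-\theta)H(D_vu_2)\le f-H(D_v\phi).
\]
Proposition \ref{prop:ver} gives $\int\phi(t)m(t)\le J_t(m,b_i;f,g)=\int u_i(t)m(t)<\infty$ for $i=1,2$. Averaging over $i$ yields $\int\beta(u_1-u_2)(t)\,m(t)\le0$. Since $|b_1|\le4\Lambda|D_vu_1|\in L^2$, Lemma \ref{lem:pos} shows that $m(t)>0$ a.e. Hence $u_1=u_2$.
\end{proof}

\subsection{Further regularity in the quadratic case}\label{sec:reg2}

Let $F,G$ depend on $m$ alone, let $D^2m_0\in L^\infty$, and write $\delta w=\tau_aw-w$ again. Apply \eqref{LL} to $(u^n,m^n)$ and its translate. By \eqref{mass} and \eqref{apriori}, the left side is
\[
\int\delta u^n(0)\,\delta m_0=\int u^n(0)\big(2m_0-m_0(\cdot+a)-m_0(\cdot-a)\big)\le C|a|^2.
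\]
The integrands on the right are nonnegative and converge a.e. By Fatou's lemma,
\begin{equation}\label{dq}
\int\delta G(m(T))\,\delta m(T)+\iint\big[\delta F(m)\,\delta m+m\,E(D_vu,\tau_aD_vu)\big]\le C|a|^2\qquad(a\in\R^{2d}).
\end{equation}
This is the form of \eqref{est3} that makes sense under [H2] alone. To recover the derivatives, put $\Phi(s)=\int_0^s\sqrt{F'}$. By Cauchy--Schwarz, $\Phi(m)^2\le mF(m)$ and $|\delta\Phi(m)|^2\le\delta F(m)\,\delta m$. As in Section \ref{sec:reg1}, \eqref{dq} then bounds the integral of $|D\Phi(m)|^2$, which is the meaning of $F'(m)|Dm|^2$. The term with $G$ is treated in the same way.

The last term of \eqref{est3} presupposes that $H\in C^2$ and that the derivatives $D_vu_k=\partial_{z_k}D_vu$ exist. In that case, divide \eqref{dq} by $|a|^2$ and let $a\to0$ along the axes. Taylor's formula and Fatou's lemma give the bound in the directions $\partial_{x_i}$ and $\partial_{v_i}-t\partial_{x_i}$. Since $H_{pp}\ge0$, it follows for $\partial_{v_i}$ as well. This completes the proof of Theorem \ref{thm2}.\qed

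\section{Appendix}

\subsection{Linear prerequisites}

The first lemma is a variant of the compactness result in the appendix of \cite{DL}. The estimates in the second are of the kind proved by Bouchut \cite{B}, and the Fourier method is standard; see \cite{AIN}. Neither proof uses Sections \ref{sec:lip} or \ref{sec:quad}.

\begin{lemma}\label{lem:comp}
If $h,g,A$ range over bounded subsets of $L^1$, then $U[h,g]$, $D_vU[h,g]$ and $W[A]$ range over relatively compact subsets of $L^1_{\rm loc}(\overline Q)$. If $A$ is also bounded in $L^\infty$, the functions $W[A]$ are continuous and relatively compact for locally uniform convergence on $\overline Q$.
\end{lemma}

\begin{proof}
Replace $\Gamma_r$ by $\vartheta(r/\delta)\Gamma_r$, where $\vartheta$ is smooth, $0\le\vartheta\le1$, $\vartheta=0$ on $(-\infty,1]$ and $\vartheta=1$ on $[2,\infty)$. By \eqref{kernel}, this changes each operator by $O(\sqrt\delta)$ in the $L^1\to L^1$ norm, and changes $W$ by $O(\sqrt\delta)$ in the $L^\infty\to L^\infty$ norm. The new kernels are bounded and Lipschitz in the output variables on compact sets, uniformly in the variables of integration. So they map bounded subsets of $L^1$ to locally bounded, locally equi-Lipschitz families. Apply the Arzel\`a--Ascoli theorem and let $\delta\to0$.
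\end{proof}

\begin{lemma}\label{lem:L2}
For $w_0,h,A\in L^2$, the solution of $\cL^*w=h+\dv A$, $w(0)=w_0$, belongs to $X$, and
\[
\|w\|_X+\|D_x^{1/3}w\|_2\le C\big(\|w_0\|_2+\|h\|_2+\|A\|_2\big).
\]
If $A=0$ and $w_0\in H^1$, then $\|D_v^2w\|_2+\|Yw\|_2\le C(\|Dw_0\|_2+\|h\|_2)$.
\end{lemma}

\begin{proof}
By density we may take smooth, compactly supported data. Take the Fourier transform in $z$, fix $(\xi,\eta)$, and evaluate all transforms at $(t,\xi,\eta+t\xi)$. This change of variables preserves measure. With $\alpha(t)=|\eta+t\xi|^2$, the function $y(t)=\hat w$ solves $y'+\alpha y=k$, where $|k|\le|\hat h|+\sqrt\alpha\,|\hat A|$. Thus
\[
y(t)=K(t,0)y(0)+\int_0^tK(t,s)k(s)\,ds,\qquad K(t,s)=\exp\Big(-\int_s^t\alpha\Big).
\]
We have $\alpha(t)K=-\partial_tK$ and $\alpha(s)K=\partial_sK$. Direct integration gives
\[
\int_s^t\alpha\ge\frac{t-s}6\big(\alpha(t)+\alpha(s)\big)\ge\frac{(t-s)^3|\xi|^2}{12}.
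\]
Put $\omega=1+\alpha+|\xi|^{2/3}$. These facts show that the kernel $(\omega(t)+\omega(s))K(t,s)$, $0<s<t<T$, has integral at most $C(T)$ in each variable. It dominates both $\sqrt{\omega(t)\omega(s)}\,K$ and $\alpha(t)K$, so these two kernels are bounded on $L^2(0,T)$ by Schur's test. Using Cauchy--Schwarz for the supremum, we obtain
\[
\sup_t|y|^2+\int_0^T\omega|y|^2\le C|y(0)|^2+C\int_0^T\frac{|k|^2}\omega,\qquad
\int_0^T\alpha^2|y|^2\le C|y(0)|^2\max_{[0,T]}\alpha+C\int_0^T|k|^2.
\]
Note that $\max\alpha\le C(|\xi|^2+|\eta|^2)$, and integrate in $(\xi,\eta)$. The bound on $Yw$ follows from the equation.
\end{proof}

\subsection{An example}\label{sec:ex}

We show that \eqref{est1} can fail for $m$ under [H1], [F1], [G1] and [M1] alone. Let $d=1$ and $H(0)=0$. Let $H'$ be bounded, continuous and strictly increasing, with $H'(0)=0$ and with derivative zero a.e. Then [H1] holds, and $H'$ is not absolutely continuous on any interval.

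Put $g=e^{-|z|^2}$, $m_0=g/\pi$ and $u=U[g,g]$, which is smooth on $\overline Q$. Let $m$ solve \eqref{FP} with $b=H'(u_v)$. It is continuous by Lemma \ref{lem:comp} and positive a.e.\ by Lemma \ref{lem:pos}. Define
\[
e(t,z,s)=g(z)\Big(1+\frac{\arctan s-\arctan m(t,z)}\pi\Big),\qquad F=H(u_v)+e,\qquad G=e(T,\cdot,\cdot).
\]
These couplings satisfy [F1] and [G1], and $(u,m)$ is the weak solution of \eqref{MFG}.

Since $u_{vv}(T,0)=-2$, there is a box $B\Subset Q$ on which $u_{vv}<-1$ and $\inf_Bm>0$. If \eqref{est1} held for $m$, we would have $\partial_v(mb)=\cL^*m\in L^2(B)$. As $m_v\in L^2$, the function $b=H'(u_v)$ would be absolutely continuous on almost every $v$-segment of $B$. On such a segment $v\mapsto u_v$ is a diffeomorphism. So $H'$ would be absolutely continuous on an interval, a contradiction.

\end{document}
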